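\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\hF}{h_{\mathrm{Floer}}}
\newcommand{\dmin}{\underline{d}}
\newcommand{\dmax}{\overline{d}}
\newcommand{\tw}{\operatorname{tw}}
\renewcommand{\phi}{\varphi}

\title{Dilatation and Floer entropy on the odd character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi and Scaduto ask whether every mapping class with a pseudo-Anosov component acts on the odd character variety with positive Floer-theoretic entropy, as Smith proved in genus two. We prove this in every genus, with the logarithm of the dilatation as a lower bound, when the invariant laminations satisfy a condition in some one-holed torus. The condition holds for random elements of the mapping class group and of the Torelli group. The proof detects the dilatation in the instanton homology of the cyclic covers of the mapping torus. The question remains open when the condition fails.
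\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$. Its \emph{odd character variety} $M_g$ is the space of conjugacy classes of representations $\pi_1(\Sigma\setminus\{\mathrm{pt}\})\to SU(2)$ with holonomy $-1$ around the puncture. This is a closed monotone symplectic manifold, on which an extension of $\Mod(\Sigma)$ by $H^1(\Sigma;\Z/2)$ acts. Given a lift $\hat\phi$ of a mapping class $\phi$ to this extension, Smith \cite{smith} defines its \emph{Floer-theoretic entropy} by
\[\hF(\hat\phi)=\limsup_{n\to\infty}\frac1n\log\rk\HF(\hat\phi^n),\]
where $\HF$ is fixed point Floer homology on $M_g$. For $g=2$ he proved that it is positive exactly when $\phi$ has a pseudo-Anosov component, and that the action is faithful up to symplectic isotopy. Daemi and Scaduto extended the faithfulness to all genera, and left the entropy statement as a problem \cite[Problem 4.3]{daemi-scaduto}:

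\begin{question}\label{ques:main}
If $\phi$ has a pseudo-Anosov component, is $\hF(\hat\phi)>0$?
\end{question}

For $g\geq 3$, the only cases we know of in the literature are those in which Lefschetz numbers grow exponentially. These include no element of the Torelli group, which acts trivially on the cohomology of $M_g$. We answer Question \ref{ques:main} under a generic hypothesis, but not in full.

To state the hypothesis, suppose that $\phi^m$ preserves a subsurface $W\subset\Sigma$ and is pseudo-Anosov there, with dilatation $\lambda^m$ and attracting and repelling laminations $F^+$ and $F^-$. Let $X\subset W$ be a one-holed torus. The essential curves in $X$ are parametrized by their slopes, which are the vertices of the Farey tessellation. If $X\neq W$, then $F^\pm$ meets $X$ in at most three families of parallel arcs, each of which also has a slope. If $X=W$, then $F^\pm$ has a single irrational slope. The vertices of a Farey triangle cut $\mathbb{RP}^1$ into three open intervals. We call the component $W$ \emph{interlaced} if, for some $X$ and some Farey triangle, a slope of $F^+$ and a slope of $F^-$ lie in different intervals. For rational slopes $p/q$ and $r/s$, such a triangle exists when $|ps-qr|\geq 3$.

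\begin{theorem}\label{thm:main}
Suppose that $\phi$ has an interlaced pseudo-Anosov component, with $m$ and $\lambda$ as above. Then there is a constant $C>0$ such that every lift $\hat\phi$ satisfies
\[\rk\HF(\hat\phi^n)\geq C\lambda^n\]
for all large multiples $n$ of $m$. In particular, $\hF(\hat\phi)\geq\log\lambda$.
\end{theorem}

Any symplectomorphism symplectically isotopic to $\hat\phi$ therefore has exponentially many periodic points, provided that they are nondegenerate. Moreover, by Ivanov's finiteness theorem \cite{ivanov}, only finitely many conjugacy classes of interlaced pseudo-Anosov maps of $\Sigma$ have a lift with Floer entropy below a given bound.

The hypothesis is generic even inside subgroups that homology cannot see, such as the Torelli group for $g\geq3$:

\begin{theorem}\label{thm:random}
Let $G$ be a finitely generated, noncentral, normal subgroup of $\Mod(\Sigma)$, and let $\phi_n$ be the simple random walk on $G$ with respect to a finite symmetric generating set. With probability tending to $1$, the class $\phi_n$ is an interlaced pseudo-Anosov map, and so each of its lifts has Floer entropy at least $\log\lambda(\phi_n)>0$.
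\end{theorem}

Our strategy comes from work of Baldwin and Sivek on ribbon concordance \cite{baldwin-sivek}. They bound the dilatation of a fibered knot by passing to cyclic covers, where the next-to-top Floer homology has dimension at least about $\lambda^n$, and then taking $n$th roots. Their lower bound is the fixed point theorem of Ni \cite{ni} and Ghiggini--Spano \cite{ghiggini-spano}. We apply the strategy to instanton homology, since the Dostoglou--Salamon theorem \cite{dostoglou-salamon} identifies $\HF(\hat\phi^n)$ with the instanton homology of the $n$-fold cyclic cover of the mapping torus. No such fixed point theorem is available there, so we prove a substitute. We first show that surgery on a curve $c$ in a fiber produces a group whose dimension is exactly $i(c,\phi^n c)$ (Proposition \ref{prop:intersection}). We then use a second curve to show that a definite fraction of this group survives when the surgery is undone (Lemma \ref{lem:square}).

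The same argument bounds the Floer homology of a single mapping class. Let $T_c$ denote a Dehn twist about $c$, and let $\tw_c(a,b)$ be the distance between the projections of $a$ and $b$ to the annulus with core $c$ \cite[\S2.4]{masur-minsky}.

\begin{theorem}\label{thm:twist}
There is a constant $K$, independent of $g$, such that
\[\rk\HF(\hat\psi)\geq\big(\tw_c(\psi^{-1}c,\psi c)-K\big)\cdot i(c,\psi c)\]
for every $\psi\in\Mod(\Sigma)$, every lift $\hat\psi$, and every nonseparating curve $c$ with $i(c,\psi c)>0$.
\end{theorem}

\begin{corollary}\label{cor:twist}
There is a constant $K'$, independent of $g$, such that for $\psi$ and $c$ as above, every lift of $T_c^k\psi$ has positive Floer entropy for all but at most $K'$ integers $k$.
\end{corollary}

\begin{remark}
Proposition \ref{prop:intersection} is an instanton analogue of the intersection formula of Khovanov--Seidel \cite{khovanov-seidel}. Its upper bound is a version for closed surfaces of a special case of the Heegaard diagram bound of Baldwin--Li--Ye \cite{bly}. Lemma \ref{lem:square} is modeled on the Cardy relation in Fukaya categories \cite{abouzaid}. Theorem \ref{thm:twist} resembles the estimates of Aougab--Futer--Taylor \cite{aft} for fixed points on $\Sigma$ itself. None of these results is used below.
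\end{remark}

\subsection*{Organization}
All of the proofs are in \S\ref{sec:proofs}. In \S\ref{sec:discussion} we describe what is missing from a complete answer to Question \ref{ques:main}.

\section{Proofs}\label{sec:proofs}

We use the following conventions:
\begin{itemize}
\item a \emph{curve} is a nonseparating simple closed curve in $\Sigma$, and $i(a,b)$ is geometric intersection number;
\item an $SO(3)$ bundle on a $3$-manifold is recorded by a mod 2 cycle dual to $w_2$, and is \emph{odd} on a surface which meets that cycle an odd number of times;
\item for a closed $3$-manifold $Y$ with a bundle that is odd on some surface, $I(Y)$ is the generalized $2$-eigenspace of $\mu(\mathrm{pt})$ on instanton homology over $\mathbb C$, normalized as in \cite[\S7]{km};
\item for a connected surface $R\subset Y$ of genus $h\geq1$, the subspace $I(Y|R)\subset I(Y)$ is the generalized $(2h-2)$-eigenspace of $\mu(R)$.
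\end{itemize}
We need three facts about these groups.
\begin{enumerate}
\item \emph{Adjunction} \cite[Proposition 7.5]{km}. The eigenvalues of $\mu(R)$ on $I(Y)$ are even integers of absolute value at most $2h-2$. If the bundle is odd on a sphere, then $I(Y)=0$.
\item \emph{Excision} \cite[Theorem 7.7]{km}. Let $R_1\subset Y_1$ and $R_2\subset Y_2$ be nonseparating odd surfaces of the same genus $h\geq1$. Cut along them and reglue crosswise to get a connected manifold $Y$. Then a cobordism induces an isomorphism $I(Y_1|R_1)\otimes I(Y_2|R_2)\cong I(Y|R_1)$. Also, $I(Y|R)\cong\mathbb C$ if $R$ is an odd fiber of a fibration over $S^1$ \cite[\S7]{km}.
\item \emph{Mapping tori} \cite{dostoglou-salamon}. Let $Y_\psi=\Sigma\times[0,1]/(x,0)\sim(\psi(x),1)$. A lift $\hat\psi$ determines a bundle on $Y_\psi$ which is odd on $\Sigma$, and $\dim I(Y_\psi)=\rk\HF(\hat\psi)$.
\end{enumerate}

Let $Y$ be obtained from a mapping torus by fiber-framed surgery on some curves in distinct fibers, and equip it with a bundle that is odd on $\Sigma$. Define $V(Y)\subset I(Y)$ to be the generalized $(2g-4)$-eigenspace of $\mu(\Sigma)$. Thus
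\begin{equation}\label{eq:ds}
\rk\HF(\hat\psi)\geq\dim V(Y_\psi).
\end{equation}

Suppose the surgery curves are $c_0,\dots,c_{k-1}\subset Y_\psi$, in order of height, with $k\geq1$. Set $c_k=\psi(c_0)$, and write $V(c_0,\dots,c_k)$ for $V(Y)$. Each surgery compresses a fiber to a homologous surface $R$ of genus $g-1$, so $V(Y)=I(Y|R)$. These surfaces cut $Y$ into pieces $N(c_j,c_{j+1})$, where $N(a,b)$ is $\Sigma\times[0,1]$ with $2$-handles attached along $a\times\{0\}$ and $b\times\{1\}$. Let $d(a,b)=\dim V(a,b)$. By excision, this depends only on $N(a,b)$ and the bundle over it, and
\begin{equation}\label{eq:product}
\dim V(c_0,\dots,c_k)=\prod_{j=0}^{k-1}d(c_j,c_{j+1}).
\end{equation}
There is one bundle on $N(a,b)$ which is odd on $\Sigma$, unless $a$ and $b$ are homologous mod 2. In that case there are two, and adding the core of either surgery exchanges them. We write $\dmin(a,b)$ and $\dmax(a,b)$ for the least and greatest values of $d(a,b)$.

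Now let $c$ be a curve in another fiber of $Y$. Write $Y_c$ for the fiber-framed surgery on $c$, and $Y^\pm$ for the result of inserting $T_c^{\pm1}$ in that fiber. If $c$ lies between the surgery curves $a$ and $b$, the latter replaces $N(a,b)$ by $N(a,T_c^{\pm1}b)$. Floer's theorem \cite[Theorem 2.1]{scaduto} gives exact triangles
\begin{align}
V(Y_c)\xrightarrow{m_c}V(Y)\to V(Y^+)\to V(Y_c),\label{eq:m}\\
V(Y)\xrightarrow{\Delta_c}V(Y_c)\to V(Y^-)\to V(Y),\label{eq:delta}
\end{align}
because its maps are induced by cobordisms and commute with $\mu(\Sigma)$ and $\mu(\mathrm{pt})$. We fix the handedness of $T_c$ so that \eqref{eq:m} and \eqref{eq:delta} hold as written, and draw pictures so that $T_c$ turns arcs to the right.

In either triangle, the bundle on any one manifold may be prescribed. Given the bundle on $Y$, both of its extensions over the surgery torus in $Y_c$ occur, since we may add a meridian of $c$ to the cycle. Finally, maps associated with curves in different fibers commute up to sign, as the $2$-handles can be attached in either order \cite[\S6]{scaduto}.

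Our first goal is to compute $d(a,b)$. We start with the simplest pairs.

\begin{lemma}\label{lem:small}
If $i(a,b)=1$, then $d(a,b)=1$. If $a$ and $b$ are disjoint and not isotopic, then $d(a,b)=0$. If they are isotopic, then $\dmin(a,b)=0$ and $\dmax(a,b)\leq2$.
\end{lemma}

\begin{proof}
In the first case $N(a,b)$ is a product. In the second, compress $\Sigma$ along both curves. If $g=2$, the result is an odd sphere. Otherwise it has no sphere components and has Euler characteristic $6-2g$, so the eigenvalues of $\mu(\Sigma)$ are at most $2g-6$. Either way $V(a,b)=0$.

In the third case, $N(a,b)$ contains a sphere made from the cores of the two handles, and one of the two bundles is odd on it. For the upper bound, take $x$ with $i(a,x)=1$. Then \eqref{eq:m} gives $d(a,a)\leq d(a,x)d(x,a)+d(a,T_xa)=2$.
\end{proof}

Let $w$ be a curve, and let $\beta$ be an embedded arc which meets $w$ only at its endpoints and joins the left side of $w$ to the right side. Near $\beta$, the curve $w$ consists of two parallel strands with the same orientation. Replacing them by a crossing produces curves $x$ and $z$ which meet once. Their two resolutions are $T_xz$ and $T_zx$, so we can label them so that $w=T_xz$. We say that $w$ \emph{splits along $\beta$} into $x$ and $z$. If $\beta$ misses a curve $b$, then $|b\cap w|=|b\cap x|+|b\cap z|$. In any case, \eqref{eq:product} and \eqref{eq:m} give
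\begin{equation}\label{eq:subadd}
\dmax(b,w)\leq\dmax(b,x)+\dmax(b,z).
\end{equation}

\begin{lemma}\label{lem:upper}
If $b$ and $w$ are transverse and $b\cap w\neq\emptyset$, then $\dmax(b,w)\leq|b\cap w|$.
\end{lemma}

\begin{proof}
We induct on $N=|b\cap w|$. By Lemma \ref{lem:small} and the inductive hypothesis, we may assume that $N\geq2$ and that the curves are in minimal position. It suffices to find a region of $\Sigma\setminus(b\cup w)$ which touches the left side of one edge of $w$ and the right side of a different edge. Indeed, splitting along an arc between these gives curves $x$ and $z$ that both meet $b$, and we can apply \eqref{eq:subadd}.

Two regions which share an edge of $b$ touch a common side of $w$. Since $\Sigma\setminus w$ is connected, some region touches both sides of $w$. If it is not of the required kind, then it touches $w$ only along the two sides of a single edge $e$. Every edge of $b$ leaving an endpoint of $e$ then ends at an endpoint of $e$, so $N=2$.

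If the two intersections have the same sign, an arc parallel to an edge of $b$ works. Otherwise a neighborhood of $b\cup w$ is a four-holed sphere. Each of its boundary circles is labeled by a side of $w$ and a side of $b$, and the side of $b$ determines which edge of $w$ the circle follows. So we need a region containing two circles which differ in both labels. Some region contains two circles which differ in the first label, and likewise for the second. If neither pair differs in both, then the pairs share a circle, and the two remaining circles differ in both labels and lie in one region.
\end{proof}

The next lemma gives a condition under which \eqref{eq:subadd} can be reversed.

\begin{lemma}\label{lem:additive}
Suppose that $w=T_xz$ splits along $\beta$. Let $y$ be a curve disjoint from $b$ which runs parallel to $\beta$, crossing $w$ near both of its ends. Set $p=|x\cap y|$ and $q=|y\cap z|$, and suppose that $d(x,y)=p$ and $d(y,z)=q$ for all bundles. If $pq=1$, suppose also that $[y]\neq[w]$ in $H_1(\Sigma;\Z/2)$. Then
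\[\dmin(b,w)\geq\dmin(b,x)+\dmin(b,z).\]
\end{lemma}

\begin{proof}
Draw $\beta$ horizontally and the strands of $w$ vertically. Since $w=T_xz$, the curves $x$ and $z$ have slopes $1$ and $-1$ at their crossing, and we may assume that $y$ passes just below it. Represent $T_yz$ by resolving $z$ with $q$ parallel copies of $y$. This curve meets $x$ in $pq+1$ points. Following it downward from $x\cap z$, we turn right onto $y$ and immediately meet $x$ again, closing up a bigon. After removing this bigon, Lemma \ref{lem:upper} gives
\[\dmax(x,T_yz)\leq pq-1\]
if $pq\geq2$. If $pq=1$, the same bound follows from Lemma \ref{lem:small}, since $[T_yz]=[y]+[z]\neq[x]$.

Fix a bundle on $N(b,w)$, and complete it to a triangle \eqref{eq:m} for $m_x\colon V(b,x,z)\to V(b,z)$. Consider the square
\[
\begin{array}{ccc}
V(b,x,y,z)&\xrightarrow{\ m_y\ }&V(b,x,z)\\[2pt]
{\scriptstyle m_x}\downarrow&&\downarrow{\scriptstyle m_x}\\[2pt]
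V(b,y,z)&\xrightarrow{\ m_y\ }&V(b,z),
\end{array}
\]
which commutes up to sign. By Lemma \ref{lem:small}, we can extend the bundle over the surgery on $y$ so that $d(b,y)=0$, and then $V(b,y,z)=0$. The top map has source of dimension $d(b,x)pq$ and target of dimension $d(b,x)$, and the third term in its triangle has dimension at most $d(b,x)(pq-1)$. It is therefore surjective. So the right-hand map is zero, and $d(b,w)=d(b,x)+d(b,z)$ for the bundles in the triangle.
\end{proof}

We first apply this when there is plenty of room away from the two curves.

\begin{lemma}\label{lem:room}
Suppose that $\Sigma=S\cup U$, where $S$ and $U$ are glued along one circle and $U$ has genus at least $3$. Then $d(b,w)=i(b,w)$ for all nonisotopic curves $b,w\subset S$ and all bundles.
\end{lemma}

\begin{proof}
Given an essential arc $e\subset S$, whose endpoints may slide on $\partial S$, let $\bar e$ be the curve obtained by closing it up with a nonseparating arc in $U$. Any two such closures differ by a diffeomorphism fixing $b$. By Lemmas \ref{lem:small} and \ref{lem:upper}, $\dmax(b,\bar e)\leq i(b,e)$. We claim that $d(b,\bar e)=i(b,e)$ for every $e$.

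Regard $\partial S$ as a puncture. Since $b$ is nonseparating, there is an ideal triangulation of $S$ in which every edge meets $b$ at most once, and Lemma \ref{lem:small} proves the claim for these edges. Any two ideal triangulations are related by flips \cite{hatcher}. So suppose the claim holds for a diagonal $e$ and the sides $p,q,r,s$ of a quadrilateral, listed cyclically, and let $e'$ be the other diagonal. Counting normal arcs of $b$ gives the usual relation
\begin{equation}\label{eq:ptolemy}
i(b,e)+i(b,e')=\max\{i(b,p)+i(b,r),\ i(b,q)+i(b,s)\}.
\end{equation}

Close up $e$ and $e'$ with disjoint arcs $A,A'\subset U$ whose union does not separate $U$. Then $\bar e$ and $\bar e'$ meet once, and one of their resolutions is $v=p\cup A\cup r\cup A'$. Choose a curve $y\subset U$ which crosses $A$ and $A'$ once each, with the same sign relative to an orientation of $v$. Since $U\setminus(A\cup A')$ has positive genus, we can arrange that $[y]\neq[v]$ mod 2. Splitting $v$ along an arc parallel to $y$ produces closures $\bar p$ and $\bar r$, each of which meets $y$ once. Lemma \ref{lem:additive} now says that $\dmin(b,v)\geq i(b,p)+i(b,r)$. The triangle relating $\bar e'$ to $v=T_{\bar e}^{\pm1}\bar e'$ then gives
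\[\dmin(b,\bar e')\geq i(b,p)+i(b,r)-i(b,e).\]
The same holds for $q$ and $s$, so \eqref{eq:ptolemy} proves the claim for $e'$.

Finally, fix a bundle on $N(b,w)$, and take an arc $e$ which meets $w$ once. Apply \eqref{eq:m} for the curve $w$ a total of $k$ times, always extending the bundle so that it restricts to the given one on $N(b,w)$. By the claim,
\[i(b,T_w^ke)\leq i(b,e)+k\,d(b,w).\]
The left side is at least $k\,i(b,w)-i(b,e)$ \cite[Appendix A]{flp}. Letting $k\to\infty$ shows that $d(b,w)\geq i(b,w)$, and Lemmas \ref{lem:small} and \ref{lem:upper} give the reverse inequality.
\end{proof}

\begin{proposition}\label{prop:intersection}
For all nonisotopic curves $b,w\subset\Sigma$ and all bundles, $d(b,w)=i(b,w)$.
\end{proposition}

\begin{proof}
We induct on $N=i(b,w)$, with the curves in minimal position. By Lemmas \ref{lem:small} and \ref{lem:upper}, we may assume that $N\geq2$, and need only show that $d(b,w)\geq N$.

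Suppose first that $b$ and $w$ do not fill $\Sigma$. A complementary region which is not a disk contains a nonseparating curve $\gamma$. Let $Y$ be the result of surgery on $b$ and $w$ in $\Sigma\times S^1$, so that $Y=N(b,w)\cup N(w,b)$. Extend the given bundle on $N(b,w)$ over $Y$. By adding a curve dual to $\gamma$ in a fiber of the second piece, we can make it odd on the torus $\gamma\times S^1$.

Let $Y'=\Sigma'\times S^1$, where $\Sigma'$ has genus $4$, and let $\gamma',\delta'\subset\Sigma'$ meet once. Give $Y'$ the bundle dual to $\delta'$, which is odd on $\gamma'\times S^1$ and even on $\Sigma'$. The class $[\Sigma']+[\gamma'\times S^1]$ is represented by an odd fiber of genus $4$, and $\mu(\gamma'\times S^1)$ is nilpotent by adjunction. Hence the top eigenvalue of $\mu(\Sigma')$ on $I(Y')$ is $6$, with multiplicity one.

Excision along the two tori produces the manifold $Y^*$ obtained by surgery on $b$ and $w$ in $\Sigma^*\times S^1$. Here $\Sigma^*$ is the surface of genus $g+3$ formed by cutting $\Sigma$ and $\Sigma'$ along $\gamma$ and $\gamma'$ and regluing, and the resulting bundle is odd on it. In the excision cobordism, $\Sigma^*$ is homologous to $\Sigma\sqcup\Sigma'$. So the isomorphism $I(Y)\otimes I(Y')\cong I(Y^*)$ takes $\mu(\Sigma)\otimes1+1\otimes\mu(\Sigma')$ to $\mu(\Sigma^*)$. The eigenvalues of $\mu(\Sigma)$ on $I(Y)$ are at most $2g-4$, and $(2g-4)+6=2(g+3)-4$, so $V(Y)\cong V(Y^*)$.

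The curves $b$ and $w$ are still in minimal position in $\Sigma^*$, where Lemma \ref{lem:room} applies. Therefore
\[d(b,w)\,d(w,b)=\dim V(Y^*)=N^2.\]
Since $d(w,b)\leq N$, we conclude that $d(b,w)\geq N$.

Suppose instead that $b$ and $w$ fill, so that $N\geq3$. Some edge of $b$ joins the two sides of $w$, since otherwise each complementary disk would touch only one side and $w$ would separate. Split $w$ into $x$ and $z$ along an arc parallel to this edge. The numbers $p=|b\cap x|$ and $q=|b\cap z|$ are positive and sum to $N$. They equal $i(b,x)$ and $i(b,z)$, because $N\leq i(b,x)+i(b,z)$. By induction, Lemma \ref{lem:additive} applies with $y$ a parallel copy of $b$; note that $pq\geq2$. It gives $\dmin(b,w)\geq p+q=N$.
\end{proof}

We now return to mapping tori. Let $c$ and $w_0$ be curves which meet once, let $X$ be a one-holed torus neighborhood of their union, and set $w_j=T_c^jw_0$. We give $c$ the slope $\infty$ and $w_j$ the slope $j$. For a measured lamination or simple closed curve $a$, define
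\begin{align*}
A(a)&=\tfrac12\big(i(c,a)+i(w_0,a)-i(w_{-1},a)\big),\\
B(a)&=\tfrac12\big(i(c,a)-i(w_0,a)+i(w_1,a)\big).
\end{align*}
An arc in $X$ of slope $p/q$, with $q\geq0$, meets $c$ in $q$ points and $w_j$ in $|jq-p|$ points. It contributes $\min(|p|,q)$ to $A$ if its slope is negative, and $0$ otherwise. It contributes $0$ to $B$ if its slope lies in $[1,\infty]$. The same formulas hold for a lamination contained in $X$, with $p$ and $q$ real. Hence:
\begin{itemize}
\item $A(a)>0$ if $a$ has a slope in $(-\infty,0)$;
\item $A(a)=i(c,a)$ if all finite slopes of $a$ are at most $-1$;
\item $B(a)=0$ if all slopes of $a$ lie in $[1,\infty]$.
\end{itemize}

\begin{lemma}\label{lem:square}
Suppose that $\psi c$ is not isotopic to $c$, $w_0$ or $w_{-1}$, and that $\psi^{-1}w_0$ is not isotopic to $w_0$ or $w_1$. Then for every choice of bundles, the map $m_c\colon V(c,\psi c)\to V(Y_\psi)$ has rank at least $A(\psi c)-B(\psi^{-1}w_0)$.
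\end{lemma}

\begin{proof}
Write $Y=Y_\psi$ and $w=w_0$, and place $w$ in a fiber above $c$. The composite
\[V(Y_c)\xrightarrow{m_c}V(Y)\xrightarrow{\Delta_w}V(Y_w)\]
agrees up to sign with
\[V(Y_c)\xrightarrow{\Delta_w}V(Y_{c,w})\xrightarrow{m_c}V(Y_w),\]
where $Y_{c,w}$ is the result of both surgeries. We compute the rank of the first map in the second line, and the kernel of the second, using Proposition \ref{prop:intersection}. The three groups have dimensions $i(c,\psi c)$, $i(w,\psi c)$ and $i(w,\psi w)$.

The third term in the triangle \eqref{eq:delta} for $\Delta_w$ has dimension
\[i(c,T_w^{-1}\psi c)=i(T_wc,\psi c)=i(w_{-1},\psi c),\]
since $T_wc=T_c^{-1}w$. By exactness, this map has rank $A(\psi c)$.

For the second map, cut $Y_{c,w}$ along the surface given by $w$, so that the map reads $V(w,\psi c,\psi w)\to V(w,\psi w)$. The third term in its triangle \eqref{eq:m} has dimension $i(w,T_{\psi c}\psi w)=i(w,\psi w_1)$. Its kernel therefore has dimension
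\[\tfrac12\big(i(w,\psi c)-i(w,\psi w)+i(w,\psi w_1)\big)=B(\psi^{-1}w).\]
So the composite has rank at least $A(\psi c)-B(\psi^{-1}w)$, and it factors through $m_c\colon V(Y_c)\to V(Y)$.
\end{proof}

The results in the introduction follow from this lemma. In their proofs we may replace a mapping class by its inverse, which does not change the rank of $\HF$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X$ and a Farey triangle as in the definition of an interlaced component. The two intervals in question share an endpoint, which we call $c$. Label the other two vertices $w_0$ and $w_1=T_cw_0$. After possibly inverting $\phi$, the lamination $F^+$ has a slope in $(-\infty,0)$ and $F^-$ has a slope in $(1,\infty)$. Distinct slopes of $F^-$ come from disjoint arcs and so are Farey neighbors. They therefore all lie in $[1,\infty]$. Thus $A(F^+)>0$ and $B(F^-)=0$.

Normalize the measures so that $i(F^+,F^-)=1$. For curves $a,b\subset X$, Thurston's theorem \cite[Theorem 12.2]{flp} says that
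\[\lambda^{-n}\,i(a,\phi^nb)\to i(a,F^+)\,i(b,F^-)>0\]
as $n\to\infty$ through multiples of $m$. In particular, Lemma \ref{lem:square} applies to $\psi=\phi^n$ for large $n$. Together with \eqref{eq:ds}, it gives
\begin{align*}
\liminf_{n}\lambda^{-n}\rk\HF(\hat\phi^n)&\geq\lim_n\lambda^{-n}\big(A(\phi^nc)-B(\phi^{-n}w_0)\big)\\
&=i(c,F^-)A(F^+)-i(w_0,F^+)B(F^-),
\end{align*}
which is positive.
\end{proof}

For the remaining proofs we compare slopes with twisting. Fix a one-holed torus $X$ in which $c$ has slope $\infty$. If a curve or lamination $a$ crosses $c$, then its finite slopes in $X$ lie in an interval $[t(a),t(a)+1]$ with $t(a)\in\Z$. The projections of $a$ and $w_{t(a)}$ to the annulus are uniformly close, so $\tw_c(a,a')$ and $|t(a)-t(a')|$ differ by at most a universal constant; see \cite[\S2.4]{masur-minsky}.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
After possibly inverting $\psi$, we have $t(\psi^{-1}c)\geq t(\psi c)$. Suppose that the difference exceeds a sufficiently large universal constant. Reindex the $w_j$ so that $t(\psi c)=-3$. Then $i(c,\psi^{-1}w_0)=i(w_0,\psi c)>0$. Since $\psi^{-1}w_0$ meets $\psi^{-1}c$ only once, their projections to the annulus are uniformly close, and so all finite slopes of $\psi^{-1}w_0$ are at least $2$.

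The hypotheses of Lemma \ref{lem:square} therefore hold, with $A(\psi c)=i(c,\psi c)$ and $B(\psi^{-1}w_0)=0$. By Proposition \ref{prop:intersection}, the source of $m_c$ has dimension $i(c,\psi c)$, so $m_c$ is injective. Then \eqref{eq:m} gives
\[\dim V(Y_\psi)=i(c,\psi c)+\dim V(Y_{T_c\psi})\]
for some bundle on $Y_{T_c\psi}$. Replacing $\psi$ by $T_c\psi$ raises $t(\psi c)$ by one, and changes neither $\psi^{-1}c$ nor $i(c,\psi c)$. So we can repeat this step at least $\tw_c(\psi^{-1}c,\psi c)-K$ times, for a universal $K$. The theorem follows from \eqref{eq:ds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
Let $\phi=T_c^k\psi$ and $c_j=\phi^jc$. Then $c_{-1}=\psi^{-1}c$ and $c_1=T_c^k\psi c$. For any $L$, we thus have $\tw_c(c_{-1},c_1)\geq L$ for all $k$ outside an interval whose length depends only on $L$. Take $L$ large.

Behrstock's inequality \cite{behrstock}, with the constants in \cite{mangahas}, says that for pairwise intersecting curves, $\tw_a(b,e)\geq10$ implies $\tw_b(a,e)\leq4$. By induction on $l-h$, the curves $c_j$ intersect pairwise and
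\[\tw_{c_j}(c_h,c_l)\geq L-10\quad\text{whenever }h<j<l.\]
Theorem \ref{thm:twist} then gives $\rk\HF(\hat\phi^n)\geq i(c_0,c_n)$ for all $n\geq1$. Moreover, in a collar of $c_n$, each strand of $c_0$ must cross a strand of $c_{n+1}$ at least twice, since their relative twisting is large. Hence $i(c_0,c_{n+1})\geq2\,i(c_0,c_n)$, and so $\hF(\hat\phi)\geq\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We argue in the spirit of Sisto--Taylor \cite{sisto-taylor}. Suppose that $\phi$ is pseudo-Anosov and that $\tw_a(F^+,F^-)$ exceeds a suitable universal constant for some nonseparating curve $a$. Then $\phi$ is interlaced, as shown by a Farey triangle $(j,j+1,\infty)$ with $j$ midway between $t(F^+)$ and $t(F^-)$. So it suffices to find such a curve.

The group $G$ acts non-elementarily on the curve graph, and its limit set is the whole boundary because it is normal. Extend the walk to negative times. By \cite{maher-tiozzo}, it almost surely converges in both directions, to independent boundary points $\xi^\pm$ whose distributions have full support. It also makes linear progress and tracks the geodesic $(\xi^-,\xi^+)$ sublinearly. Moreover, with probability tending to $1$, the class $\phi_n$ is pseudo-Anosov and, for a fixed curve $c$, its axis passes within distance $o(n)$ of both $c$ and $\phi_nc$.

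Fix a large $L$. The bounded geodesic image theorem \cite[Theorem 3.1]{masur-minsky} shows that the condition $\tw_c(\xi^-,\xi^+)\geq L$ holds on a nonempty open set of pairs, and hence with positive probability. By the ergodic theorem, with probability tending to $1$ there is some $j\in[n/3,2n/3]$ for which $a=\phi_jc$ satisfies $\tw_a(\xi^-,\xi^+)\geq L$.

Both $(\xi^-,\xi^+)$ and the axis of $\phi_n$ pass within $o(n)$ of $c$ and of $\phi_nc$, and these two curves lie at distance linear in $n$ on either side of $a$. So a geodesic from $\xi^+$ to the attracting lamination $F^+$ of $\phi_n$ stays far from $a$, as does one from $\xi^-$ to $F^-$. Applying the bounded geodesic image theorem again, $\tw_a(F^-,F^+)$ is at least $L$ minus a constant independent of $L$. For large $L$ this makes $\phi_n$ interlaced, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

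We close with the obstacles to answering Question \ref{ques:main} completely.

First, Proposition \ref{prop:intersection} holds with no hypothesis on $\phi$. With \eqref{eq:m}, it shows that $V(Y_{\phi^n})$ and $V(Y_{T_c\phi^n})$ have total dimension at least $i(c,\phi^nc)$. This does not say which of the two is large, and interlacing is what lets Lemma \ref{lem:square} decide. For pseudo-Anosov maps of $\Sigma$, Question \ref{ques:main} would therefore follow from a positive answer to a purely two-dimensional question:

\begin{question}
Is every pseudo-Anosov map of a closed surface interlaced?
\end{question}

A planar component contains no one-holed torus, so it is never interlaced. If all of its boundary curves separate $\Sigma$, then so does every curve inside it. Surgery on such a curve creates a surface on which the bundle is even, and the excision theorem behind \eqref{eq:product} no longer applies.

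Second, Smith conjectures that the next-to-top summand of the Fukaya category of $M_g$ is equivalent to the Fukaya category of $\Sigma$ \cite[\S1.6]{smith}. Proposition \ref{prop:intersection} gives the dimensions that this predicts for pairs of nonseparating curves. The corresponding prediction for mapping tori would be an instanton counterpart of the theorem of Ni and Ghiggini--Spano, and would settle Question \ref{ques:main}:

\begin{question}
Is $\dim V(Y_\psi)$ always at least the number of essential Nielsen fixed point classes of $\psi$?
\end{question}

\end{document}
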